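\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\id{\mathrm{id}}
\def\Int{\operatorname{int}}
\def\tr{\operatorname{tr}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title[Symplectic tori in homotopy $\P^2\#3\bar\P^2$'s]
{Symplectic tori in homotopy $\P^{2}\#3\bar\P^{2}$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\baselineskip 18pt

\noindent{\bf Abstract.} For every $k\geq 3$ we construct a symplectic
$4$-manifold homeomorphic to $\P^2\#k\bar\P^2$ in which one primitive homology
class contains infinitely many nonisotopic symplectic tori. The earlier
examples require $k\geq 9$. For surfaces of genus $2$ the same holds for every
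$k\geq 2$. The surfaces are told apart by the fundamental groups of their
complements, which we compute.

\section{Introduction and statement of the results}

Fintushel and Stern discovered in \cite{FS} that a homology class of a
symplectic $4$-manifold can contain infinitely many nonisotopic symplectic
tori. Their classes are divisible. In \cite{V} Vidussi asked how small the
manifold and the divisibility can be made, and he found such a family in a
primitive class of the knot surgery manifold $E(1)_K$, where $K$ is the
trefoil. Etg\"u and Park treated all nontrivial fibered knots in \cite{EP1},
and stated an analogous result for $E(1)$ itself in \cite{EP2}. Examples of
higher genus, in larger manifolds, are due to Park, Poddar and Vidussi
\cite{PPV}.

Since $E(1)_K$ is homeomorphic to $\P^2\#9\bar\P^2$, it has $b_2=10$. To our
knowledge no simply connected example with smaller $b_2$ has appeared, whatever
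the genus and the divisibility. For the standard $\P^2\#k\bar\P^2$ with $k<9$,
a conjecture recorded in \cite{EP2} predicts that there are no such families of
tori. We show that the homotopy type is not an obstruction, and lower $b_2$
from $10$ to $4$.

\begin{theorem}\label{tori}
For every $k\geq 3$ there is a symplectic $4$-manifold $X_k$, homeomorphic to
$\P^2\#k\bar\P^2$, with a primitive homology class represented by infinitely
many symplectic tori whose complements have pairwise nonisomorphic fundamental
groups.
\end{theorem}

In particular the tori are not isotopic even topologically, and no
homeomorphism of $X_k$ takes one to another. In genus $2$ we can go one step
further.

\begin{theorem}\label{genustwo}
For every $k\geq 2$ there is a symplectic $4$-manifold $X_k$, homeomorphic to
$\P^2\#k\bar\P^2$, with a primitive homology class represented by infinitely
many symplectic surfaces of genus $2$ whose complements have pairwise
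nonisomorphic fundamental groups.
\end{theorem}

As far as we know, $\P^2\#2\bar\P^2$ is the smallest simply connected
$4$-manifold known to be homeomorphic to a nonrational symplectic manifold. So
Theorem \ref{genustwo} reaches the present limit of the geography, while
Theorem \ref{tori} misses it by one blow-up. We have not been able to decide
the case $k=2$ for embedded tori.

Several ideas below are borrowed. The manifold $X_2$ follows the scheme of
Akhmedov and Park \cite{AP}: one blows up a node of a surface in a torus bundle,
and sums the result along a genus $2$ surface with a block of the kind used by
Akhmedov in \cite{A}. The way in which its fundamental group collapses is
modelled on the arguments of \cite{BK1} and \cite{AP}; see \cite{K} for a recent
account, and \cite{BK2} for a genus $2$ surface with simply connected complement
in such a manifold. Twisting a symplectic surface along a nullhomologous
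lagrangian torus is the construction of \cite{V}, and fundamental groups of
complements were used to distinguish symplectic surfaces in \cite{PPV}. What we
add is a first summand in which the genus $2$ surface degenerates to a torus
with one node. After this node is blown up, the meridian of the torus survives
with order $2$, and that is enough to detect the twisting. The proofs do not
depend on the results of the papers just quoted.

\section{A nodal torus and a small symplectic manifold}

Give $\R^2\times\R^2$ the coordinates $(s_1,t_1;s_2,t_2)$ and the form
$ds_1\wedge dt_1+ds_2\wedge dt_2$. Let $\Gamma$ be the group generated by the
symplectomorphisms
\begin{equation}
\begin{aligned}
g(s_1,t_1;s_2,t_2)&=(s_2,t_2;\,s_1,t_1+1),\\
h_1(s_1,t_1;s_2,t_2)&=(s_1+1,t_1;\,s_2,t_2+2s_2).
\end{aligned}
\end{equation}
The element $h_2=gh_1g^{-1}$ sends $(s_1,t_1;s_2,t_2)$ to
$(s_1,t_1+2s_1;s_2+1,t_2)$. The maps $g^2$ and $h_2h_1h_2^{-1}h_1^{-1}$
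translate $(t_1,t_2)$ by $(1,1)$ and $(2,-2)$. They generate the group $L$ of
translations of $(t_1,t_2)$ by the vectors $(i,j)\in\Z^2$ with $i\equiv j\pmod 4$.
Thus
$$\Gamma_0=\{\ell h_1^ih_2^j:\ \ell\in L,\ i,j\in\Z\}$$
is a nilpotent subgroup of index $2$, and $\Gamma$ is solvable.

The group $\Gamma_0$ acts freely and properly, with quotient a torus bundle over
a torus (the Kodaira--Thurston manifold). The other elements of $\Gamma$ have no
fixed points either. Indeed, $\ell h_1^ih_2^jg$ adds $i+j$ to $s_1+s_2$; and if
$i+j=0$ it is conjugate to $\ell g$, which adds an odd integer to $t_1+t_2$.
Therefore $W=\R^4/\Gamma$ is a closed symplectic manifold with Euler
characteristic $e(W)=0$.

The group $\Gamma$ preserves $(\R^2\times\Z^2)\cup(\Z^2\times\R^2)$ and permutes
transitively the planes of this set. The stabilizer of $\Pi=\R^2\times\{0\}$
acts on $\Pi$ as the lattice $\Z\times4\Z$. The image of $\Pi$ is therefore an
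immersed symplectic torus $S\subset W$. Its singular points come from the four
points of $\Z^2/(\Z\times4\Z)$, so it has exactly two nodes, each modelled on the
coordinate axes of $\C^2$. Call $P$ the image of the origin and $P'$ the other
node. The field $\partial/\partial t_2$ trivializes the normal bundle of $S$,
whence $[S]^2=4$.

Let $Z$ be a small symplectic blow-up of $W$ at $P'$, and let $S_0$ be the
proper transform of $S$. Then $e(Z)=1$, $\pi_1(Z)=\Gamma$, $[S_0]^2=0$, and $P$
is the only node of $S_0$. Let $\alpha\subset S_0$ be the image of the line
$t_1=\frac12$ of $\Pi$, and let $A$ be a thin annulus in $S_0$ with core
$\alpha$. It has a neighborhood $A\times D$ with a product symplectic form,
where $D\subset\C$ is a small disk about $0$.

Near $S_0$ there is a complex line bundle with a section that cuts out $S_0$,
transversally away from $P$. In suitable local trivializations this section is
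the product of the two complex coordinates near $P$, and the projection to $D$
on $A\times D$. Since $[S_0]^2=0$ and $\alpha$ is nonseparating, the two
trivializations extend to a neighborhood of $S_0$. After shrinking $D$, the
section becomes a Lefschetz fibration
$$f:N\to D,\qquad f^{-1}(0)=S_0,$$
on a closed neighborhood $N$ of $S_0$, which is the projection on $A\times D$.
Its fibers are symplectic, being holomorphic near $P$ and $C^1$-close to $S_0$
elsewhere.

Fix $z_0\in\partial D$, and put
$$\Sigma=f^{-1}(z_0),\qquad R=\Sigma\setminus\Int A,\qquad
Z^\circ=Z\setminus\Int N.$$
The surface $\Sigma$ has genus $2$, and $R$ is a torus with two holes. The
vanishing cycle $c$ is a nonseparating curve in $R$. Choose a simple closed curve
$d\subset\Int R$ meeting $c$ once; then $\alpha,c,d$ form a basis of $H_1(R)$.
We base fundamental groups at a point $*\in\partial R$, and write $u$ for the
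loop $\{*\}\times\partial D$. Conjugation by $u$ acts on $\pi_1(\Sigma)$ as the
Dehn twist $\tau_c$ or its inverse.

We will use twice that {\em a symplectic surface of genus $2$ and square $0$ is
primitive modulo torsion}. Indeed the canonical class has value $2$ on it, so
its divisibility is $1$ or $2$. In the second case half of it would have square
$0$ and odd pairing with the canonical class, which is impossible.

\begin{proposition}\label{block}
The map $\pi_1(\Sigma)\to\pi_1(Z^\circ)$ is onto. The group
$\pi_1(Z^\circ)/\ncl{c}$ is solvable, and is generated by the image of
$\pi_1(R)$.
\end{proposition}

\begin{proof}
The segments of $\Pi$ that join the origin to $h_1(0)=(1,0;0,0)$ and to
$g^{-1}(0)=(0,-1;0,0)$ project to loops in $S$, based at $P$, that miss $A$ and
$P'$. These two loops generate $\Gamma$. Since $S_0\setminus\Int A$ is obtained
from $R$ by collapsing $c$, the map $\pi_1(R)\to\Gamma$ is onto.

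Next we show that $\pi_1(\partial N)\to\pi_1(Z^\circ)$ is onto. The preimage of
$W\setminus S$ in $\R^4$ is $(\R^2\setminus\Z^2)\times(\R^2\setminus\Z^2)$. With
$\Lambda=\pi_1(\R^2\setminus\Z^2)$, this gives an exact sequence
$$1\to\Lambda\times\Lambda\to\pi_1(W\setminus S)\to\Gamma\to1 .$$
Let $U$ be a thin neighborhood of $S$, with $S$ and a small ball about $P'$
removed, and let $J_0$ be the image of $\pi_1(U)$ in $\pi_1(W\setminus S)$. The
two loops above can be pushed into $U$, so $J_0$ maps onto $\Gamma$. Remove from
$\Pi$ small disks about the points of $\Z^2$, and push the remainder slightly in
the direction $\partial/\partial t_2$. The result projects into $U$, so $J_0$
contains $\Lambda\times1$. Conjugating by an element of $J_0$ over $g$, we see
that it also contains $1\times\Lambda$. Hence $J_0=\pi_1(W\setminus S)$. This
group surjects onto $\pi_1(Z\setminus S_0)$, because $W\setminus S$ is the
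complement of the exceptional sphere in $Z\setminus S_0$. Finally
$U\subset N\setminus S_0$, and the pair $(Z\setminus S_0,N\setminus S_0)$
deformation retracts to $(Z^\circ,\partial N)$. This proves the claim.

Let $\Sigma'$ be a regular fiber in the interior of $N$. Up to homotopy,
$Z\setminus\Sigma'$ is $Z^\circ$ with a $2$-cell attached along $c$. So
$Q=\pi_1(Z^\circ)/\ncl{c}$ is the fundamental group of $Z\setminus\Sigma'$. By
the claim, $Q$ is generated by $\pi_1(\Sigma)$ and $u$. As $c$ is trivial in $Q$,
the element $u$ is central. It is a meridian of $\Sigma'$, since it bounds the
disk $\{*\}\times D$. Therefore $Q/\langle u\rangle=\Gamma$, and $Q$ is solvable.

Since $\Sigma'$ is primitive modulo torsion, its meridian is nullhomologous in
its complement, that is, $u\in[Q,Q]$. The image $J$ of $\pi_1(R)$ in $Q$
satisfies $J\langle u\rangle=Q$, and so $u\in[Q,Q]=[J,J]\subset J$. Thus $J=Q$.

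It remains to prove the first assertion. The subgroup $\pi_1(\Sigma)$ is normal
in $\pi_1(\partial N)$, so its image is normal in $\pi_1(Z^\circ)$. This image
contains $c$ and maps onto $Q$, hence it is the whole group.
\end{proof}

We now construct $X_2$. By the symplectic neighborhood theorem, applied relative
to $A$ (which we may shrink), a regular fiber has a neighborhood
$\Sigma\times D'$ with a product form, where $D'\subset\Int D\setminus\{0\}$ is a
small disk. We choose it to extend the product $A\times D'$ and to induce the
same framing as $f$. After a smooth isotopy of $f$, supported near that fiber
and fixed on $A\times D$, we may assume that $f$ is the projection on
$\Sigma\times D'$. Here the fiber is identified with $\Sigma$ along a fixed arc
from $z_0$ to $\partial D'$ that misses $0$.

Let $H_0$ be a torus with one hole, with an area form that agrees near
$\partial H_0$ with that of $D'$ near $\partial D'$. Put
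$H=(D\setminus\Int D')\cup H_0$. We need two area-preserving diffeomorphisms.
\begin{itemize}
\item Band $c$ to a boundary circle of $R$ along an arc missing $d$. This gives a
curve $c'\subset\Int R$ that meets $d$ once and has $[c']=[c]\pm[\alpha]$. Let
$\psi=\tau_{c'}\tau_d$, supported in $\Int R$. On the span of $[c']$ and $[d]$
it has trace and determinant $1$, so $\psi_*-1$ is invertible there. Thus
\begin{equation}\label{psi}
[c]\pm[\alpha],\ [d]\ \in\ (\psi_*-1)H_1(R).
\end{equation}
\item Let $\varphi$ be the product of the positive Dehn twists along two curves
in $\Int H_0$ that meet once. This is the monodromy of a trefoil knot. We extend
it to $H$ by the identity.
\end{itemize}

Replace $\Sigma\times D'\subset Z$ by $\Sigma\times H_0$. Choose a nonseparating
curve $\xi\subset\Int H_0$, cut along $\Sigma\times\xi$, and reglue by
$\psi\times\id$. The result is a symplectic manifold $X'=Z^\circ\cup V$, where
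$V\to H$ is a Lefschetz fibration whose only singular fiber is $S_0$. As $\psi$
is the identity on $A$, the manifold $V$ contains $A\times H$ with its product
form. Now cut $X'$ along $\alpha\times H_0$ and reglue by $\id\times\varphi$. This
is the closed symplectic manifold $X_2$. Its Euler characteristic is
\begin{equation}\label{euler}
e(X_2)=e(Z)+e(\Sigma)\big(e(H_0)-e(D')\big)=5 .
\end{equation}

Choose $z_1\in\Int H_0$ close to $\partial H_0$, away from $\xi$ and from the
support of $\varphi$. The fiber over $z_1$ is a symplectic surface $F\subset X_2$
of genus $2$ and square $0$, homologous to $S_0$. Let $X_3$ be a small blow-up of
$X_2$ at $P$, with exceptional sphere $E$. The proper transform of $S_0$ is an
embedded symplectic torus $T\subset X_3$, and
\begin{equation}\label{class}
[T]=[F]-2[E].
\end{equation}

\section{Lagrangian tori and knotted symplectic surfaces}

We treat $F$ and $T$ together. Let $(X,C,z)$ be either $(X_2,F,z_1)$ or
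$(X_3,T,0)$. Write $A=S^1\times[-1,1]$, with $\alpha=S^1\times\{0\}$. The region
$S^1\times[0,1]\times H$ of $X$ has a product symplectic form, and meets $C$ in
the annulus $S^1\times[0,1]\times\{z\}$. Let $\gamma:[0,1]\to\Int H$ be any smooth
loop that equals $z$ near both ends. Define $C_\gamma$ by replacing this annulus
with
\begin{equation}
\{(\theta,s,\gamma(s)):\ \theta\in S^1,\ s\in[0,1]\}.
\end{equation}
The new annulus is a graph, and the area form of $H$ pulls back to zero on it.
So $C_\gamma$ is an embedded symplectic surface, diffeomorphic to $C$. The
symplectic form of $X$ does not depend on $\gamma$. The difference
$[C_\gamma]-[C]$ is the class of the (possibly singular) lagrangian torus
$S^1\times\{\frac12\}\times\gamma$.

To describe the complements, recall that the trefoil group is the braid group
$$B_3=\langle\sigma_1,\sigma_2\mid
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle .$$
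The exponent sum $B_3\to\Z$ is its abelianization, its center is generated by
$(\sigma_1\sigma_2)^3$, and the longitude is
$\lambda=(\sigma_1\sigma_2)^3\sigma_1^{-6}$.

\begin{proposition}\label{groups}
For each $\gamma$ there is an element $r\in B_3$ of exponent sum $1$ such that
$$\pi_1(X\setminus C_\gamma)\cong
\begin{cases}
B_3/\ncl{r}&\mbox{if } C=F,\\
B_3/\ncl{r,\lambda^2}&\mbox{if } C=T.
\end{cases}$$
A meridian of $C_\gamma$ corresponds to a conjugate of $\lambda^{\pm1}$. In both
cases, every $r$ of exponent sum $1$ arises from some $\gamma$.
\end{proposition}

\begin{proof}
Let $\rho_s$ be an isotopy of $H$, fixed near $\partial H$, with $\rho_0=\id$ and
$\rho_s(z)=\gamma(s)$. Use it to straighten the graph of $\gamma$. We find that
$(X,C_\gamma)$ is obtained from $(X',C)$ by cutting along $\alpha\times H$ and
regluing by $\id\times\Phi$, where $\Phi=\rho_1\circ\varphi$ fixes $z$. When $C=T$
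it is understood, here and below, that $X'$ and $V$ have been blown up at $P$.

The group $\pi_1(H\setminus\{z\},z_0)$ is generated by standard loops $x,y$ on the
handle and a loop $m$ around $z$. We take $x$ disjoint from $\xi$ and $y$
crossing it once, and we join them to $z_0$ along the arc fixed earlier. We
regard these loops as lying in $\{*\}\times H$; then $m$ is a meridian of
$C_\gamma$. Let $G=\pi_1(X\setminus C_\gamma)$, and let $K\subset G$ be the image
of $\pi_1(\Sigma)$. We will show that $K$ is normal, compute $G/K$, and then show
that $K$ is trivial.

\smallskip
{\em Step 1: $K$ is solvable, and is the image of $\pi_1(R)$.}
By Proposition \ref{block}, $K$ is the image of $\pi_1(Z^\circ)$. We claim that
the cyclic group $\langle c\rangle$ is normal in $K$. Granting this,
$K/\langle c\rangle$ is a quotient of $\pi_1(Z^\circ)/\ncl{c}$, and Step 1
follows from Proposition \ref{block} and the fact that $c$ lies in $R$.

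If $C=F$, the claim is clear: $c$ bounds a Lefschetz thimble in the complement
of $C_\gamma$. Suppose that $C=T$. Near $P$ the complement of $S_0$ has
fundamental group $\Z^2$, generated by the meridians $m_1,m_2$ of the two
branches. The vanishing cycle is $m_1m_2^{-1}$. The Hopf circle $m_1m_2$ is a
meridian of $E$, so it is trivial in $G$. We can connect this neighborhood to the
base point so that $m_1=m$, and then $c=m^2$. The monodromy around $0$ is
supported near $c$, so $m$ commutes with $\pi_1(\Sigma\setminus c)$. A loop in
$\Sigma$ crossing $c$ once enters the neighborhood of $P$ along one branch and
leaves along the other. It therefore conjugates $m_1$ to $m_2=m_1^{-1}$. Such a
loop and $\pi_1(\Sigma\setminus c)$ generate $\pi_1(\Sigma)$, and the claim
follows.

\smallskip
{\em Step 2: $K$ is normal, and $x$ centralizes it.}
Let $V_R=V\setminus(\Int A\times H)$, which fibers over $H$ with regular fiber
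$R$. The group $\pi_1(V_R\setminus C)$ is generated by $\pi_1(R)$ and $x,y,m$.
These three loops act on $\pi_1(R)$ by their monodromies: $x$ trivially, $y$ by
$\psi^{\pm1}$, and $m$ either trivially or by $\tau_c^{\pm1}$.

The complement of $C_\gamma$ is built from $V_R\setminus C$ in two moves. First
one attaches $S^1\times[-1,1]\times(H\setminus\{z\})$ along both ends, with the
twist $\id\times\Phi$ at one of them. This adds one generator $b$, which we can
represent by a loop in $\Sigma$ crossing $\alpha$ once, since $\Phi$ fixes $z_0$.
Then one attaches $Z^\circ$, whose fundamental group has image $K$. So $G$ is
generated by $K$ and $x,y,m$, and Step 2 follows from Step 1.

\smallskip
{\em Step 3: the quotient $G/K$.}
We apply van Kampen's theorem to the same decomposition. Killing $\pi_1(R)$ in
$\pi_1(V_R\setminus C)$ leaves $\pi_1(H\setminus\{z\})$ if $C=F$. If $C=T$ it
leaves the quotient of this group by $m^2$, the projection of the meridian
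$m_1m_2$ of $E$. Attaching the product piece and killing $b$ imposes
$\Phi_*(w)=w$ for all $w\in\pi_1(H\setminus\{z\})$. Finally, $\pi_1(Z^\circ)$
becomes trivial when $\pi_1(\Sigma)$ is killed, so attaching $Z^\circ$ imposes
just the relation $u=1$.

Cap off $\partial H$ to get a torus $\hat H\cong\R^2/\Z^2$, and let
$\mathcal F=\pi_1(\hat H\setminus\{z\},z_0)$. This is the free group on $x,y$,
and $m$ is conjugate in it to $[x,y]^{\pm1}$. We have shown that
\begin{equation}\label{coinv}
G/K=\mathcal F/\ncl{\Phi_*(w)w^{-1}:\ w\in\mathcal F},
\end{equation}
with the additional relation $m^2=1$ when $C=T$.

Compose $\rho_s$ with the translation of $\hat H$ by $z-\gamma(s)$. This gives an
isotopy from the identity to $\rho_1$ that fixes $z$, and moves $z_0$ along the
loop $s\mapsto z_0+z-\gamma(s)$. Hence $\rho_1$ acts on $\mathcal F$ as
conjugation by an element $w_\gamma$, the class of this loop or its inverse. The
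map $v\mapsto z_0+z-v$ is a diffeomorphism from $(\hat H\setminus\{z_0\},z)$ to
$(\hat H\setminus\{z\},z_0)$, and $\pi_1(\Int H,z)\to\pi_1(\hat H\setminus\{z_0\},z)$
is onto. So every element of $\mathcal F$ is of the form $w_\gamma$.

The mapping torus of $\varphi$ on $\hat H\setminus\{z\}$ is the complement of a
trefoil. Thus $B_3=\mathcal F\rtimes\langle\sigma\rangle$, where $\sigma$ has
exponent sum $1$ and acts by $\varphi_*$, and $m$ is conjugate to
$\lambda^{\pm1}$. The element $r=w_\gamma\sigma$ acts on $\mathcal F$ by $\Phi_*$,
and $B_3=\mathcal F\rtimes\langle r\rangle$. The right side of \eqref{coinv} is
therefore $B_3/\ncl{r}$. So $G/K$ is the group in the statement, and every $r$ of
exponent sum $1$ occurs.

\smallskip
{\em Step 4: $K$ is trivial.}
By Step 2, the normal closure $M$ of $x$ in $G$ centralizes $K$. By Step 3, $G/K$
is perfect and generated by $x$ and $y$. So $G/MK$ is perfect and cyclic, that
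is, $G=MK$. It follows that every element of $G$ acts on $K$ by an inner
automorphism, and hence acts trivially on $H_1(K)$.

By Step 1, $H_1(K)$ is generated by $[\alpha],[c],[d]$. Since $u$ acts trivially
and $\tau_{c*}[d]=[d]\pm[c]$, we get $[c]=0$. Since $y$ acts trivially,
\eqref{psi} gives $[d]=0$ and $[c]\pm[\alpha]=0$. Thus $K$ is both perfect and
solvable, so $K=1$.
\end{proof}

The topology of the ambient manifolds can now be read off.

\begin{proposition}\label{homeo}
For $k=2,3$ the manifold $X_k$ is homeomorphic to $\P^2\#k\bar\P^2$. For every
$\gamma$ the surface $C_\gamma$ is homologous to $C$, and this class is
primitive.
\end{proposition}

\begin{proof}
By Proposition \ref{groups}, $\pi_1(X_2)=B_3/\ncl{r,\lambda}$. This group is
perfect, and it is a quotient of the solvable group
$B_3/\ncl{\lambda}=\Z^2\rtimes\Z$. So $X_2$ is simply connected, and
$b_2(X_2)=3$ by \eqref{euler}. The class $[F]$ is nonzero and has square $0$, so
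the intersection form is indefinite. Moreover $b_2^+$ is odd, as for any simply
connected symplectic $4$-manifold. The form is therefore
$\langle1\rangle\oplus2\langle-1\rangle$. By Freedman's theorem \cite{F}, closed
simply connected smooth $4$-manifolds with isomorphic intersection forms are
homeomorphic. This identifies $X_2$, and hence its blow-up $X_3$.

The torus $S^1\times\{\frac12\}\times\gamma$ has symplectic area zero. It has
square zero, since it is disjoint from $S^1\times\{\frac13\}\times\gamma$. As
$b_2^+(X)=1$, the orthogonal complement of the symplectic class is negative
definite. So the torus is nullhomologous, and $[C_\gamma]=[C]$. The class $[F]$
is primitive by the observation preceding Proposition \ref{block}, and then
$[T]$ is primitive by \eqref{class}.
\end{proof}

For $k>3$ we define $X_k$ by blowing up $X_3$ at $k-3$ points in the interior of
$Z^\circ$. All the blow-ups can be made disjoint from all the $F_\gamma$, and
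those after the first from all the $T_\gamma$. They then affect neither the
fundamental groups of the complements nor the primitivity of the classes. What
remains is to distinguish the groups. The following theorem, together with
Propositions \ref{groups} and \ref{homeo}, implies Theorems \ref{tori} and
\ref{genustwo}.

\begin{theorem}
As $r$ ranges over the elements of $B_3$ of exponent sum $1$, each of the two
families $B_3/\ncl{r}$ and $G_r=B_3/\ncl{r,\lambda^2}$ contains infinitely many
isomorphism types.
\end{theorem}

\begin{proof}
Put $\delta=\sigma_1\sigma_2\sigma_1$ and $\epsilon=\sigma_1\sigma_2$. These
elements generate $B_3$, with the single relation $\delta^2=\epsilon^3$, and
$\sigma_1=\epsilon^{-1}\delta$.

For the first family take $r=\sigma_1\lambda^n$ with $n\geq2$. The quotient of
$B_3/\ncl{r}$ by the central element $\delta^2$ is the hyperbolic triangle group
of type $(2,3,6n-1)$. This has trivial center, so it is the quotient of
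$B_3/\ncl{r}$ by its center. The largest order of a torsion element in it is
$6n-1$, and so these groups are pairwise nonisomorphic.

For the second family, let $\mathcal P(r)$ be the set of primes $p\geq5$ such
that $G_r$ surjects onto $PSL_2(\F_p)$. It depends only on the isomorphism type
of $G_r$. We will show that each $\mathcal P(r)$ is finite, and that each prime
$p\equiv1\pmod{24}$ belongs to some $\mathcal P(r)$. As there are infinitely many
such primes, the theorem follows.

Let $G_r\to PSL_2(\F_p)$ be a surjection. It kills the central element
$\delta^2=\epsilon^3$, and hence also $\sigma_1^{12}$. The images of $\delta$ and
$\epsilon$ have orders $2$ and $3$. The triangle groups of type $(2,3,n)$ with
$n=1,2,3,4,6$ are solvable, so the image of $\sigma_1$ has order exactly $12$.
Lift the images of $\delta$ and $\epsilon$ to matrices $M_1,M_2\in SL_2(\F_p)$
with $\tr M_1=0$ and $\tr M_2=1$. The eigenvalues of $M_2^{-1}M_1$ are primitive
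$24$th roots of unity, so its trace $t$ is a root of
$$q(t)=t^4-4t^2+1 .$$

Fix a word in $\delta,\epsilon$ representing $r$. By the trace identities for
$SL_2$, there is a polynomial $P_r\in\Z[t]$ with the following property: over any
field, if $M_1,M_2\in SL_2$ have traces $0$ and $1$, then this word in $M_1,M_2$
has trace $P_r(\tr M_2^{-1}M_1)$. Since $\delta$ and $\epsilon$ have exponent sums
$3$ and $2$, the total exponent of $\delta$ in the word is odd. Replacing $M_1$
by $-M_1$ over $\C$, we see that $P_r$ is an odd polynomial.

The polynomial $q$ is even, and irreducible over $\mathbb Q$. If it divided one
of $P_r\pm2$, the substitution $t\mapsto-t$ would show that it divides the other,
which is absurd. So $q$ and $P_r^2-4$ are coprime, and the ideal they generate in
$\Z[t]$ contains a nonzero integer $n_r$. Our surjection kills $r$, so $q$ and
$P_r^2-4$ have a common root in $\F_p$. Hence $p$ divides $n_r$, and
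$\mathcal P(r)$ is finite.

Conversely, let $p\equiv1\pmod{24}$, and let $\zeta\in\F_p^*$ have order $24$.
The assignment
$$\sigma_1\mapsto\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}\zeta^{-1}&0\\-1&\zeta\end{pmatrix}$$
sends both sides of the braid relation to
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It defines a
homomorphism $\chi:B_3\to PSL_2(\F_p)$ under which $\delta,\epsilon,\sigma_1$
have orders $2,3,12$. In particular $\chi(\lambda^2)=1$.

By Dickson's theorem \cite[II.8.27]{H}, a proper subgroup of $PSL_2(\F_p)$ lies
in a dihedral group, is an extension of a cyclic group by a normal $p$-group, or
is isomorphic to $A_4$, $S_4$ or $A_5$. The last three groups have no element of
order $12$. Neither has a subgroup of one of the first two kinds that is
generated by elements of orders $2$ and $3$, since its order divides $6p$. So
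$\chi$ is onto. As $PSL_2(\F_p)$ is perfect, there is $w\in[B_3,B_3]$ with
$\chi(w)=\chi(\sigma_1)^{-1}$. Then $r=w\sigma_1$ has exponent sum $1$ and lies in
the kernel of $\chi$, so that $p\in\mathcal P(r)$.
\end{proof}

The canonical class of $X_2$ has square $7$ and pairs positively with $[F]$. It
therefore pairs positively with the symplectic class, which cannot happen on the
standard $\P^2\#2\bar\P^2$ (see \cite{LL}). So our examples do not bear on the
conjecture in \cite{EP2} about rational surfaces. Note also the role of the
blow-up at $P$. The sphere $E$ meets $T_\gamma$ twice, and this is what imposes
the relation $\lambda^2=1$ instead of killing the meridian. Blowing $E$ down
leaves tori with one node in $X_2$. Whether Theorem \ref{tori} holds for $k=2$,
or with $X_k$ minimal for some $k<9$, is not settled by this construction.

\end{document}
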